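\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{main-theorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Gromov ellipticity does not ascend \\ in fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A holomorphic fibre bundle with Oka base and Oka fibre has Oka total space. We show that the corresponding statement is false for Gromov's ellipticity, for subellipticity, and for weak subellipticity. For each $n\geq 3$, we write down a holomorphic fibre bundle over $\P^1$ with fibre $\C^{n-1}$ whose total space has no nontrivial holomorphic spray at all. This Oka manifold is the union of two Zariski-open copies of $\C^n$, so Gromov's localisation principle fails in the holomorphic category even for covers by affine spaces. The proof derives algebraic differential equations from a spray and excludes them by means of derivations of the field $\C$. We also show that an \'etale-locally trivial algebraic fibre bundle with algebraically elliptic base and fibre need not be algebraically elliptic.
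\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:intro}

\noindent
Sprays were introduced by Gromov \cite{Gromov1989} as a substitute for the exponential map of a complex Lie group. A \textit{spray} on a complex manifold $X$ consists of a holomorphic vector bundle $p:V\to X$ and a holomorphic map $s:V\to X$ that agrees with $p$ on the zero section. We call the spray \textit{trivial} if $s=p$. A family of sprays \textit{dominates} at $x\in X$ if the images of the derivatives at the origin of the maps $s:V_x\to X$ together span $T_xX$. The manifold is \textit{elliptic} if a single spray dominates everywhere, \textit{subelliptic} if a finite family does \cite{Forstneric2002}, and \textit{weakly subelliptic} if for every compact subset there is a finite family that dominates on it. Each of these conditions implies that $X$ is an Oka manifold. For smooth algebraic varieties there are parallel notions, defined by algebraic vector bundles and regular maps, and algebraic ellipticity and algebraic subellipticity are equivalent \cite{KZ2024}. We refer to \cite{Forstneric2017} for the holomorphic theory and to \cite{Zaidenberg} for the algebraic theory.

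An Oka manifold is elliptic if it is Stein \cite{Gromov1989} or projective \cite{FL2025}. This is not true in general: Kusakabe found Oka domains in $\C^n$ that are not even weakly subelliptic \cite{Kusakabe2020}, and he has since shown that many familiar domains, such as the complement of a closed ball in $\C^n$, $n\geq 2$, are Oka but not elliptic \cite{Kusakabe2024, Kusakabe2026}. In these examples the obstruction is a failure of pseudoconvexity at the boundary.

One of the main advantages of the Oka property over the conditions defined by sprays is its behaviour in fibre bundles \cite[Theorem 5.6.5]{Forstneric2017}.

\begin{theorem*}[Forstneri\v c]
The total space of a holomorphic fibre bundle with Oka fibre is Oka if and only if the base is Oka.
\end{theorem*}

Ellipticity passes to products and to covering spaces (see \cite[Sections 5.6 and 6.4]{Forstneric2017}). It is a basic question whether it passes from the base and the fibre of a fibre bundle to the total space. To our knowledge, this has been open for each of the three holomorphic notions, and also for algebraic ellipticity. The answer is negative.

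\begin{main-theorem}
There is a holomorphic fibre bundle with elliptic base and elliptic fibre whose total space is not weakly subelliptic. There is an \'etale-locally trivial algebraic fibre bundle with algebraically elliptic base and fibre whose total space is not algebraically subelliptic.
\end{main-theorem}

The two assertions follow from Theorems \ref{t:main} and \ref{t:algebraic} below. In the holomorphic example, the base is $\P^1$ and the fibre is an affine space. Let $n\geq 3$ and $d=n-2$. On $\Omega=\C^*\times\C^{n-1}$, we use the coordinates $z\in\C^*$ and $w=(x,y_1,\ldots,y_d)$. Take entire functions
\[ \varphi_j(\zeta)=\sum_{\ell\geq 1}\alpha_{j\ell}\zeta^\ell, \qquad \psi_j(\zeta)=\sum_{\ell\geq 1}\beta_{j\ell}\zeta^\ell, \qquad j=1,\ldots,d, \]
and define two more coordinate systems $(z_0,w_0)$ and $(z_1,w_1)$ on $\Omega$ by
\begin{equation} \label{eq:charts}
\begin{aligned}
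z_0&=z, & w_0&=\Big(x-\sum_{j=1}^d\varphi_j(y_j^2/z),\ y_1,\ldots,y_d\Big), \\
z_1&=\frac 1z, & w_1&=\frac 1z\Big(x,\ y_1+\psi_1(x^2/z),\ldots,y_d+\psi_d(x^2/z)\Big).
\end{aligned}
\end{equation}
For $\nu=0,1$, the map $(z_\nu,w_\nu)$ identifies $\Omega$ with the open subset $\C^*\times\C^{n-1}$ of a copy $U_\nu$ of $\C^n$. Let $E$ be the manifold obtained by gluing $U_0$ and $U_1$ along $\Omega$. The function $z$ makes $E$ a holomorphic fibre bundle over $\P^1$ with fibre $\C^{n-1}$.

Most of our work goes into the following theorem.

\begin{theorem} \label{t:main}
Suppose that the numbers $\alpha_{j\ell}$, $\beta_{j\ell}$, where $1\leq j\leq d$ and $\ell\geq 1$, form an algebraically independent family over $\Q$. Then every holomorphic spray on $E$ is trivial.
\end{theorem}

For a concrete example, let each coefficient with second index $\ell$ be $\exp(-\ell^2\sqrt{b})$, with a different prime $b$ for each coefficient. The series then define entire functions, and the hypothesis holds by the Lindemann--Weierstrass theorem.

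Gromov's localisation principle \cite[\S 3.5.B]{Gromov1989}, in the form proved in \cite{KZ2024}, says that a smooth algebraic variety covered by algebraically elliptic Zariski-open subsets is algebraically elliptic. Kusakabe proved that a complex manifold is Oka if it is covered by Zariski-open Oka subsets, where Zariski-open means that the complement is a closed analytic subset \cite{Kusakabe2021}. Since $U_0$ and $U_1$ are complements of fibres of $E$, Theorem \ref{t:main} shows that no such principle holds for holomorphic sprays, even when the open subsets are affine spaces.

\begin{corollary} \label{c:localisation}
For every $n\geq 3$, there is an Oka manifold which is the union of two Zariski-open subsets biholomorphic to $\C^n$ and has no nontrivial spray.
\end{corollary}

The bundles in Theorem \ref{t:main} are arbitrarily close to bundles with elliptic total space. Let $\mathscr F$ be the Fr\'echet space of all $2d$-tuples $(\varphi_j,\psi_j)$ of entire functions vanishing at the origin.

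\begin{corollary} \label{c:families}
The manifold $E$ is elliptic for a dense set of elements of $\mathscr F$, and has no nontrivial spray for a residual set. Moreover, there is a holomorphic family $(E_t)_{t\in\C}$ of fibre bundles over $\P^1$ such that $E_0$ is the vector bundle $\O(1)^{\oplus(n-1)}$, which is an elliptic manifold, while $E_t$ has no nontrivial spray for $t\neq 0$.
\end{corollary}

The proof of Theorem \ref{t:main} has two parts. First, the curves $t\mapsto s(tv)$, $v\in V$, of a spray depend on finitely many parameters, so they satisfy algebraic differential equations. These equations form coherent subsheaves of the sheaves of jet differentials of Green and Griffiths \cite{GG1980}. Second, on our manifold $E$, every such subsheaf is generically invariant under an infinite-dimensional space of vector fields. A finite-dimensional family of nonconstant curves cannot have that much symmetry.

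Several ingredients are borrowed from elsewhere. For $n=3$, nonlinear regluings of $\O(1)\oplus\O(1)$ such as \eqref{eq:charts} are the curved twistor spaces of Penrose \cite{Penrose1976}. That nonlinear $\C^2$-bundles can have few holomorphic functions was discovered by Skoda \cite{Skoda1977}, and neighbourhoods of rational curves with positive normal bundle and no nonconstant meromorphic functions were constructed by Falla Luza and Loray \cite{FLL2022}. We obtain the invariance by applying derivations of $\C$ to the gluing maps. This way of producing Kodaira--Spencer classes is standard in differential algebra \cite{Buium1986}. We also use an elementary case of the finiteness of sections along a subvariety with ample normal bundle \cite{Hartshorne1968}.

We now come to the algebraic category. Let $B$ be the variety of symmetric complex $3\times 3$ matrices of determinant $1$, and let
\[ Y=\{(S,\xi,\eta)\in B\times\C^3\times\C : \xi^{T}S\xi+\eta^2=1\}. \]

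\begin{theorem} \label{t:algebraic}
The projection $Y\to B$ is an \'etale-locally trivial fibre bundle with fibre $\SL_2(\C)$. The base and the fibre are algebraically elliptic. Every algebraic spray $s$ on a vector bundle $p:V\to Y$ satisfies $\eta\circ s=\eta\circ p$, so $Y$ is not algebraically subelliptic.
\end{theorem}

Being Stein and Oka, $Y$ is holomorphically elliptic. The obstruction here is the anisotropy of a quadratic form over the function field of $Y$. Anisotropy has been used to exclude polynomial homotopies in $\mathbb A^1$-homotopy theory, for example by Balwe and Sawant \cite{BS2015}.

\begin{remark} \label{r:limits}
Our examples leave two narrower questions undecided. The bundle in Theorem \ref{t:algebraic} is locally trivial in the \'etale and analytic topologies, and we do not know whether algebraic ellipticity ascends in all Zariski-locally trivial bundles. Nor do we know whether there is a holomorphic counterexample whose base and fibre are both Stein.
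\end{remark}

Section \ref{sec:main-proof} contains the proof of Theorem \ref{t:main}. Corollary \ref{c:families} and Theorem \ref{t:algebraic} are proved in Section \ref{sec:other-proofs}.

\section{Proof of Theorem \ref{t:main}}
\label{sec:main-proof}

\subsection{}
We begin by fixing notation for jet differentials. Let $u_1,\ldots,u_n$ be local coordinates on $E$. A jet differential of weight $m$ is a polynomial with holomorphic coefficients in indeterminates $u_a^{(i)}$, $1\leq a\leq n$, $i\geq 1$, which is homogeneous of degree $m$ when $u_a^{(i)}$ is given weight $i$. Its value on a holomorphic germ $\gamma:(\C,0)\to E$ is obtained by evaluating the coefficients at $\gamma(0)$ and replacing $u_a^{(i)}$ by the coefficient of $t^i$ in $u_a(\gamma(t))$. Regarded as functions of germs, the jet differentials of weight $m$ do not depend on the coordinates. They form a locally free sheaf $\J_m$ of finite rank on $E$.

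From now on, $u_1,\ldots,u_n$ are the coordinates $z,x,y_1,\ldots,y_d$ on $\Omega$. We need jet differentials with coefficients in the following rings $R$:
\begin{itemize}
\item the ring $\O(\Omega)$;
\item the field $\M$ of germs of meromorphic functions at a fixed point of $\Omega$;
\item the formal power series rings $\widehat A=\O(\C^*)[[w]]$ and $A=\C[z,z^{-1}][[w]]$.
\end{itemize}
The inclusions $\O(\Omega)\subset\M$, $\O(\Omega)\subset\widehat A$, and $A\subset\widehat A$ commute with the partial derivatives. Let $J(R)=\bigoplus_{m\geq 0}J_m(R)$ be the polynomial ring over $R$ in the $u_a^{(i)}$, graded by weight. Taylor's formula defines a ring homomorphism
\[ T:R\to J(R)[[t]], \qquad Tf=f\Big(u+\sum_{i\geq 1}u^{(i)}t^i\Big)=f+\sum_{i\geq 1}f^{(i)}t^i, \]
where $f^{(i)}\in J_i(R)$. A derivation of $J(R)$ that preserves the grading acts on the exterior powers of the $R$-module $J_m(R)$ by the Leibniz rule.

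Call a pair $(q,u)$ \textit{admissible} if it is one of the pairs
\[ (y_j^2/z,\ x), \qquad (x^2/z,\ y_j), \qquad j=1,\ldots,d. \]
To an admissible pair we attach derivations $D_0,D_1,D_2,\ldots$ of $J(R)$, all of which preserve the grading. The derivation $D_0$ acts on $R$ as $\partial/\partial u$ and kills all the indeterminates. For $k\geq 1$, the derivation $D_k$ is $R$-linear, kills the indeterminates belonging to the coordinates other than $u$, and satisfies
\begin{equation} \label{eq:Dk}
\sum_{i\geq 1}\big(D_k u^{(i)}\big)\,t^i=(Tq-q)^k.
\end{equation}
Note that $D_k$ vanishes on $J_m(R)$ if $k>m$.

For two elements $\sigma,\sigma'$ of a module, write $[\sigma,\sigma']=\sigma\otimes\sigma'-\sigma'\otimes\sigma$. The hypothesis of Theorem \ref{t:main} enters only through the following claim.

\medskip\noindent
\textbf{Claim.} Let $m,r\geq 1$. For $\nu=0,1$, let $\sigma_\nu$ be a holomorphic section of $\bigwedge^r\J_m$ over $U_\nu$. Suppose that $\sigma_0=\lambda\sigma_1$ on $\Omega$, where $\lambda$ is a holomorphic function without zeros. Then $[\sigma_0,D_k\sigma_0]=0$ on $\Omega$ for every admissible pair and every $k\geq 0$.
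\medskip

We first deduce the theorem from the claim. The claim is proved in \S\S\ref{ss:formal}--\ref{ss:exponents}.

\subsection{}
Let $s:V\to E$ be a spray on a vector bundle $p:V\to E$ of rank $N$. If $P$ is a local section of $\J_m$, then the value of $P$ on the curve $t\mapsto s(tv)$ is a holomorphic function of $v\in V$ which is homogeneous of degree $m$ on each fibre. Thus $s$ defines a homomorphism of graded $\O_E$-algebras
\[ \bigoplus_{m\geq 0}\J_m\to\bigoplus_{m\geq 0}\Sym^mV^*. \]
Its kernel in degree $m$ is a coherent subsheaf $\I_m$ of $\J_m$. Trivialise $V$ near the fixed point of $\Omega$, take stalks there, and tensor with $\M$. We obtain a homomorphism of graded $\M$-algebras
\[ \theta:J(\M)\to\M[v_1,\ldots,v_N]. \]
If $f$ is a holomorphic germ, then $\theta(Tf)$ is the Taylor series of $f(s(tv))$ with respect to $t$. Let $I=\bigoplus I_m$ be the kernel of $\theta$.

We show that every $D_k$ preserves $I$. Fix $m$ with $I_m\neq 0$, and let $P_1,\ldots,P_r$ be a basis of $I_m$ over $\M$. Then $\I_m$ has rank $r$. The double dual of $\bigwedge^r\I_m$ is a reflexive sheaf of rank $1$ on a manifold, so it is a line bundle \cite[Chapter II, Lemma 1.1.15]{OSS1980}. The natural map $\bigwedge^r\I_m\to\bigwedge^r\J_m$ factors through this line bundle. Every holomorphic line bundle on $U_\nu\cong\C^n$ is trivial, and the images of generators over $U_0$ and $U_1$ are sections $\sigma_0$ and $\sigma_1$ as in the claim. Over $\M$, the section $\sigma_0$ is a nonzero multiple of $P_1\wedge\cdots\wedge P_r$. By the claim, $D_k\sigma_0\in\M\sigma_0$. If $P\in I_m$, then $P\wedge\sigma_0=0$, so
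\[ D_kP\wedge\sigma_0=-P\wedge D_k\sigma_0=0. \]
Hence $D_kP\in I_m$.

Let $F$ be the field of fractions of the image of $\theta$. Its transcendence degree over $\M$ is at most $N$, so the $\M$-linear derivations of $F$ form an $F$-vector space of dimension at most $N$. Fix an admissible pair $(q,u)$. By what we have just shown, $D_1,\ldots,D_{N+1}$ induce elements of this vector space. They satisfy a nontrivial linear relation with coefficients $f_1,\ldots,f_{N+1}\in F$. Applying the relation to the elements $\theta(u^{(i)})$ and using \eqref{eq:Dk}, we get
\[ \sum_{k=1}^{N+1}f_k\,\big(\theta(Tq)-q\big)^k=0 \quad\text{in } F[[t]]. \]
The series $\theta(Tq)-q$ has no constant term. If it were nonzero, its powers would vanish to distinct orders at $t=0$ and would be linearly independent over $F$. Therefore $\theta(Tq)=q$.

Now consider
\[ \mathscr C=\{f\in\M:\theta(Tf)=f\}=\{f\in\M:f^{(i)}\in I\text{ for all }i\geq 1\}. \]
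This is a subfield of $\M$ containing $\C$, and we have seen that it contains $x^2/z$ and all $y_j^2/z$. For an admissible pair $(q,u)$ we have $(\partial f/\partial u)^{(i)}=D_0(f^{(i)})$. Since $D_0$ preserves $I$, the field $\mathscr C$ is stable under $\partial/\partial x$ and all $\partial/\partial y_j$. Hence it contains $x/z$, $y_j/z$, and $1/z$, and so it contains all the coordinates. This means that the curve $t\mapsto s(tv)$ is constant whenever $p(v)$ is near the fixed point. By the identity theorem, $s=p$ on all of $V$. This proves Theorem \ref{t:main}, granted the claim.

\subsection{} \label{ss:formal}
To prove the claim, we expand everything in power series along the curve $w=0$. The first step is to make the coefficients algebraic in $z$.

Write $\m$ for the ideal generated by the components of $w$, in $\widehat A$ or in $A$. The functions \eqref{eq:charts} belong to $A$, and
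\begin{equation} \label{eq:linear-parts}
w_0\equiv w, \qquad w_1\equiv w/z \pmod{\m^2}.
\end{equation}
It follows that $A=\C[z_\nu,z_\nu^{-1}][[w_\nu]]$ for $\nu=0,1$. Let $\widehat A_\nu\subset\widehat A$ be the ring of power series in $w_\nu$ whose coefficients are entire functions of $z_\nu$, and let $A_\nu=\C[z_\nu][[w_\nu]]\subset A$. Holomorphic functions on $U_\nu$ have their expansions in $\widehat A_\nu$.

Let $W=\bigwedge^rJ_m(A)$. Each of our three coordinate systems gives a basis of the $A$-module $W$, consisting of wedge products of monomials in the elements $f^{(i)}$, where $f$ runs through the coordinates. Let $W_\nu\subset W$ be the $A_\nu$-span of the basis given by $(z_\nu,w_\nu)$. Multiplying $\sigma_0$ by a unit of $\widehat A$ multiplies $[\sigma_0,D_k\sigma_0]$ by the square of the unit. We may therefore multiply $\sigma_\nu$ by a unit of $\widehat A_\nu$, changing $\lambda$ accordingly. We show that in this way we can achieve
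\begin{equation} \label{eq:normalised}
\lambda\in A^\times, \qquad \sigma_0\in W_0, \qquad \sigma_1\in W_1.
\end{equation}

Observe first that
\begin{equation} \label{eq:splitting}
\widehat A=\widehat A_0+\widehat A_1+\m A.
\end{equation}
Indeed, let $h\in\m^e\widehat A$, and expand the coefficients of its part of degree $e$ in $w$ in Laurent series in $z$. By \eqref{eq:linear-parts}, the terms in which the power of $z$ is nonnegative agree modulo $\m^{e+1}$ with an element of $\widehat A_0$. Those in which the power is negative and at most $-e$ agree modulo $\m^{e+1}$ with an element of $\widehat A_1$. Only finitely many terms remain, and none remain if $e=0$. Subtracting these three pieces and continuing by induction on $e$ gives \eqref{eq:splitting}.

Write $\lambda=z^b\exp h$ with $b\in\mathbb Z$ and $h\in\O(\Omega)$, and decompose $h$ by \eqref{eq:splitting}. After absorbing the exponentials of the first two summands into $\sigma_0$ and $\sigma_1$, we have $\lambda\in A^\times$.

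Let $c_\nu$ be the vector of components of $\sigma_\nu$ in the basis given by $(z_\nu,w_\nu)$. Its entries lie in $\widehat A_\nu$, and $c_0=Gc_1$ for a matrix $G$ that is invertible over $A$. Let $c_{\nu,e}(z_\nu,w_\nu)$ be the part of $c_\nu$ of degree $e$ in $w_\nu$. Suppose that the parts of degree less than $e$ are polynomial in $z_\nu$, for $\nu=0,1$. Comparing the terms of degree $e$ in $w$, we see that
\[ c_{0,e}(z,w)-z^{-e}\,G(z,0)\,c_{1,e}(1/z,w) \]
is a Laurent polynomial in $z$. The entries of $G(z,0)$ and of its inverse are also Laurent polynomials. Hence $c_{0,e}(z,w)$ is meromorphic at $z=\infty$ and $c_{1,e}(1/z,w)$ is meromorphic at $z=0$, so $c_{\nu,e}$ is polynomial in $z_\nu$. By induction, \eqref{eq:normalised} holds.

\subsection{} \label{ss:derivations}
Next we differentiate the equation $\sigma_0=\lambda\sigma_1$ with respect to the numbers $\alpha_{j\ell}$ and $\beta_{j\ell}$.

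Let $D$ be a derivation of the ring $A$ that maps $\C$ into $\C$. We do not require it to be $\C$-linear. Extend $D$ to a derivation of $J(A)$, preserving the grading, by setting $D(u_a^{(i)})=(Du_a)^{(i)}$. The extension depends additively on $D$, and
\begin{equation} \label{eq:commute}
D(f^{(i)})=(Df)^{(i)} \qquad\text{for all } f\in A.
\end{equation}
To see this, note that $D\circ T$ and $T\circ D$ both satisfy the Leibniz rule with respect to the homomorphism $T$. They agree on $\C$ and on the coordinates, so they agree on $\C[z,z^{-1},w]$. The coefficient of each power of $t$ in either map is $\m$-adically continuous, so they agree on $A$.

Let $\delta$ be a derivation of the field $\C$. For $\nu=0,1$, let $\delta_\nu$ be the derivation of $A=\C[z_\nu,z_\nu^{-1}][[w_\nu]]$ obtained by applying $\delta$ to the coefficient of each monomial in $z_\nu$ and $w_\nu$. It preserves $A_\nu$ and kills the coordinates $(z_\nu,w_\nu)$. By \eqref{eq:commute}, it kills the basis of $W$ given by these coordinates. Hence
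\[ \delta_\nu W_\nu\subset W_\nu. \]
The difference $\delta_0-\delta_1$ is $\C$-linear, so it is determined by its values on $z$ and $w$. These can be read off from \eqref{eq:charts}, and we find that on $A$,
\begin{equation} \label{eq:KS}
\delta_0-\delta_1=\sum_{j,\ell}\delta(\alpha_{j\ell})\Big(\frac{y_j^2}{z}\Big)^{\ell}\frac{\partial}{\partial x}+\sum_{j,\ell}\delta(\beta_{j\ell})\Big(\frac{x^2}{z}\Big)^{\ell}\frac{\partial}{\partial y_j}.
\end{equation}

Fix an admissible pair $(q,u)$, and for $\ell\geq 1$ let $L_\ell$ be the derivation $q^\ell\,\partial/\partial u$, extended to $J(A)$ as above. By hypothesis, the numbers $\alpha_{j\ell}$, $\beta_{j\ell}$ are part of a transcendence basis of $\C$ over $\Q$. So there is a derivation of $\C$ that takes the value $1$ on any chosen one of them and $0$ on all the others. By \eqref{eq:KS}, for each $\ell$ we can choose $\delta$ such that $\delta_0-\delta_1=L_\ell$. Since $\sigma_0=\lambda\sigma_1$, we then have
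\[ [\sigma_0,L_\ell\sigma_0]=[\sigma_0,\delta_0\sigma_0]-\lambda^2[\sigma_1,\delta_1\sigma_1]. \]
Let $M=W\otimes_AW$, and define $\C$-linear subspaces of $M$ by
\[ M_0=W_0\otimes_{A_0}W_0, \qquad M_1=\lambda^2\,(W_1\otimes_{A_1}W_1). \]
We have shown that
\begin{equation} \label{eq:coboundary}
\tau_\ell:=[\sigma_0,L_\ell\sigma_0]\in M_0+M_1 \qquad\text{for all }\ell\geq 1.
\end{equation}

\subsection{} \label{ss:exponents}
Finally, we compare \eqref{eq:coboundary} with the powers of $z$ that occur in $\tau_\ell$. Use the basis given by the coordinates $(z,w)$ to regard elements of $M$ as vectors with entries in $A$. The \textit{order} of a nonzero element is the lowest degree in $w$ that occurs in it, and its \textit{initial form} is its part of that degree. Its \textit{exponents} are the integers $b$ such that $z^b$ occurs in the initial form. The zero element has infinite order.

By \eqref{eq:linear-parts}, a nonzero vector with entries in $A_0$ has nonnegative exponents, and a vector of order $e$ with entries in $A_1$ has exponents at most $-e$. The elements of $M_\nu$ are obtained from such vectors by multiplying by a fixed matrix that is invertible over $A$. This preserves the order and multiplies the initial form by a fixed matrix of Laurent polynomials. Hence there is a positive integer $C$ with the following properties.
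\begin{enumerate}
\item[(a)] The exponents of a nonzero element of $M_0$ are at least $-C$.
\item[(b)] The exponents of an element of $M_1$ of finite order $e$ are at most $C-e$.
\end{enumerate}

Put $\omega_k=[\sigma_0,D_k\sigma_0]$, so $\omega_k=0$ for $k>m$. Suppose, contrary to the claim, that $\omega_0,\ldots,\omega_m$ are not all zero. Expanding $T(q^\ell)=(q+(Tq-q))^\ell$ and using \eqref{eq:Dk}, we get $L_\ell=\sum_{k=0}^\ell\binom{\ell}{k}q^{\ell-k}D_k$. Thus, for $\ell\geq m$,
\[ \tau_\ell=q^{\ell-m}\sum_{k=0}^m\binom{\ell}{k}q^{m-k}\omega_k. \]
Let $e_*$ be the least order of the elements $q^{m-k}\omega_k$. The polynomials $\binom{\ell}{k}$ in $\ell$ are linearly independent, so the part of the sum of degree $e_*$ is nonzero for all large $\ell$. The powers of $z$ occurring in that part are bounded independently of $\ell$. Also, $q$ is a monomial of order $2$ with exponent $-1$. After enlarging $C$, we can therefore find $\ell_0$ such that the following holds for all $\ell\geq\ell_0$.
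\begin{enumerate}
\item[(c)] The element $\tau_\ell$ has order $e_\ell=2(\ell-m)+e_*$, and its exponents lie in the interval $[-\ell-C,-\ell+C]$.
\end{enumerate}
Increase $\ell_0$ so that, for all $\ell\geq\ell_0$,
\begin{equation} \label{eq:gap}
C-e_\ell<-\ell-C \qquad\text{and}\qquad -\ell+C<-C.
\end{equation}
In particular, $e_\ell>2C$.

Let $H$ be the intersection of the images of $M_0$ and $M_1$ in $M/\m^{2C+1}M$. By (a) and (b), the initial form of a nonzero element of $H$ has degree at most $2C$ and involves only powers $z^b$ with $|b|\leq C$. Filtering $H$ by order, we see that it is finite-dimensional over $\C$.

For $\ell\geq\ell_0$, use \eqref{eq:coboundary} to write $\tau_\ell=\mu_\ell-\mu'_\ell$ with $\mu_\ell\in M_0$ and $\mu'_\ell\in M_1$. Since $e_\ell>2C$, the elements $\mu_\ell$ and $\mu'_\ell$ have the same class modulo $\m^{2C+1}M$, and this class lies in $H$. These infinitely many classes are linearly dependent. Hence some nontrivial finite linear combination $\tau$ of the $\tau_\ell$, $\ell\geq\ell_0$, can be written as
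\[ \tau=\mu-\mu', \qquad \mu\in M_0, \quad \mu'\in M_1, \]
where both $\mu$ and $\mu'$ have order greater than $2C$. Let $\ell$ be the least index that occurs in the combination. The orders $e_\ell$ increase strictly with $\ell$, so $\tau$ is nonzero and has the same order and the same exponents as $\tau_\ell$.

Let $e$ be the smaller of the orders of $\mu$ and $\mu'$. By (a), the part of $\mu$ of degree $e$ involves only powers $z^b$ with $b\geq -C$. By (b), the part of $\mu'$ of degree $e$ involves only powers with $b\leq C-e<-C$. So there is no cancellation between these two parts. It follows that $e=e_\ell$, and that each exponent of $\tau$ is either at least $-C$ or at most $C-e_\ell$. This contradicts (c) and \eqref{eq:gap}.

Thus $\omega_k=0$ for all $k$. A holomorphic function on $\Omega$ whose expansion in $\widehat A$ vanishes is identically zero, so the claim follows, and the proof of Theorem \ref{t:main} is complete.

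\section{Other Proofs}
\label{sec:other-proofs}

\begin{proof}[Proof of Corollary \ref{c:families}]
If all $\varphi_j$ and $\psi_j$ are polynomials, then the coordinate changes \eqref{eq:charts} are biregular, so $E$ is a smooth algebraic variety covered by two affine spaces. It is elliptic by the algebraic localisation principle \cite{KZ2024}. Such tuples are dense in $\mathscr F$.

A nonzero polynomial over $\Q$ in finitely many of the coefficients $\alpha_{j\ell}$, $\beta_{j\ell}$ vanishes on a closed nowhere dense subset of $\mathscr F$. There are countably many such polynomials, so the hypothesis of Theorem \ref{t:main} holds on a residual set.

Take a tuple satisfying the hypothesis, and let $E_t$ be the bundle defined by the functions $t^{-1}\varphi_j(t^2\zeta)$ and $t^{-1}\psi_j(t^2\zeta)$. These are entire in $(t,\zeta)$ and vanish for $t=0$. Thus the $E_t$ form a holomorphic family, and $E_0=\O(1)^{\oplus(n-1)}$, which is elliptic by the first paragraph. For $t\neq 0$, multiplication of $w_0$ and $w_1$ by $t$ defines a biholomorphism from $E_t$ onto $E_1$, and $E_1$ has no nontrivial spray.
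\end{proof}

\begin{proof}[Proof of Theorem \ref{t:algebraic}]
The group $\SL_3(\C)$ acts transitively on $B$ by $S\mapsto gSg^T$. The orbit map $g\mapsto gg^T$ is smooth and surjective, so it has sections locally in the \'etale topology. If $S=gg^T$, then the substitution $\xi\mapsto g^T\xi$ identifies the fibre of $Y$ over $S$ with the quadric $\xi^T\xi+\eta^2=1$, which is isomorphic to $\SL_2(\C)$. Hence $Y\to B$ is \'etale-locally trivial, and $Y$ is a smooth irreducible affine variety.

The base and the fibre are homogeneous spaces of special linear groups. The Lie algebra of such a group is spanned by nilpotent matrices $X_1,\ldots,X_k$, and on a homogeneous space the map
\[ (a,t_1,\ldots,t_k)\mapsto\exp(t_1X_1)\cdots\exp(t_kX_k)\cdot a \]
is a dominating algebraic spray. So the base and the fibre are algebraically elliptic.

Let $K$ be the function field of $Y$, and view $(S,\xi,\eta)$ as a $K$-point of $Y$. We show that the quadratic form $Q$ in four variables with matrix $S\oplus(1)$ is anisotropic over $K$. The generic matrix $S$ can be written uniquely as $U\operatorname{diag}(a,b,1/(ab))\,U^T$ with $U$ lower unitriangular. The function field of $B$ is purely transcendental over $\C$, generated by $a$, $b$, and the three free entries of $U$. The generic fibre of $Y\to B$ is a smooth quadric with the rational point $(0,0,0,1)$, so $K$ is purely transcendental over the function field of $B$. Thus $K=k(a,b)$ for a field $k$ over which $a$ and $b$ are algebraically independent, and $Q$ is equivalent over $K$ to
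\[ aZ_1^2+bZ_2^2+abZ_3^2+Z_4^2. \]
If $Z_1,\ldots,Z_4\in k[a,b]$ are not all zero, then the exponent vectors of the lexicographically leading monomials of the nonzero summands are distinct modulo $2$. The sum is therefore nonzero, and $Q$ is anisotropic.

Now let $s$ be an algebraic spray on a vector bundle $p:V\to Y$, and let $v$ be a rational section of $V$. Since $Y$ is affine, the map $t\mapsto s(tv)$ is a $K[t]$-point $(S(t),\xi(t),\eta(t))$ of $Y$ whose value at $t=0$ is $(S,\xi,\eta)$. Harder's theorem states that over a field $K$ of characteristic different from $2$, every symmetric matrix that is invertible over $K[t]$ is congruent over $K[t]$ to a constant matrix \cite[Chapter VII, \S 3]{Lam2006}. The constant matrix is then congruent to the value at $t=0$. So there is $P\in\GL_3(K[t])$ with $P^TS(t)P=S$, and the equation of $Y$ becomes
\[ Q\big(P^{-1}\xi(t),\eta(t)\big)=1. \]
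If the polynomial vector $(P^{-1}\xi(t),\eta(t))$ had positive degree, its leading coefficient would be a nontrivial zero of $Q$ over $K$. Hence $\eta(t)=\eta$.

Letting $v$ run through the constant sections in a trivialisation of $V$ over a dense Zariski-open subset of $Y$, we conclude that $\eta\circ s=\eta\circ p$ on a dense subset of $V$, and hence everywhere. The derivative of $s$ along each fibre of $V$ therefore takes values in the kernel of $d\eta$. Since $\eta$ is not constant, no family of algebraic sprays dominates at a general point of $Y$.
\end{proof}

\end{document}
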